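\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\cA{\mathcal{A}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}\def\cN{\mathcal{N}}\def\cO{\mathcal{O}}\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}\def\cX{\mathcal{X}}\def\cZ{\mathcal{Z}}
\def\bbC{\mathbb{C}}\def\bbF{\mathbb{F}}\def\bbQ{\mathbb{Q}}\def\bbZ{\mathbb{Z}}
\def\fp{\mathfrak{p}}
\def\Rep{\mathrm{Rep}}\def\Vect{\mathrm{Vec}}\def\Aut{\mathrm{Aut}}\def\Fun{\mathrm{Fun}}
\def\Hom{\mathrm{Hom}}\def\End{\mathrm{End}}\def\Ind{\mathrm{Ind}}\def\Nrd{\mathrm{Nrd}}
\def\Tr{\mathrm{Tr}}
\newtheorem{theorem}{Theorem}\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}\newtheorem{claim}{Claim}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill$\square$\medskip}

\title{Reconstruction for Gaugings and Weakly Group-Theoretical Categories, and an Obstruction for Lattice Orbifolds}
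\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if a conformal net realises a modular tensor category, then every gauging of that category is also realised, provided the group acts on the category as automorphisms of the net do. The same holds for vertex operator algebras. We apply this to weakly group-theoretical categories. Such a category determines a finite quadratic form and a group $\Gamma$ of its isometries, both trivial for twisted group doubles. We prove reconstruction under an explicit class field condition on $\Gamma$, which holds when $\Gamma$ has prime-power order or has no element of order greater than 28. We also characterise the categories of extensions of lattice orbifolds; for $\Gamma$ of odd order the criterion is a parity count. The bound 28 is sharp for lattice orbifolds, and there is a solvable category of odd dimension that none of them realises. Whether other theories realise these exceptions remains open.
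\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The representations of a completely rational conformal net, or of a strongly rational vertex operator algebra (VOA), form a modular tensor category (MTC). \textit{Reconstruction} is the converse problem: given a unitary MTC, find a net or VOA which realises it. No general method is known, and progress has come one family at a time.

Pointed MTCs are realised by even positive-definite lattices. Evans and Gannon \cite{EG} realised every twisted double $\cZ(\Vect_G^\omega)$ by a net, and by a VOA when $G$ is solvable. Riesen \cite{Ri} has since proved that all finite orbifolds of strongly rational VOAs are strongly rational, which removes the solvability assumption. The doubles of Tambara--Yamagami categories were realised in \cite{Bis,EG2}. Gannon and Riesen \cite{GR} realised the gaugings of a pointed MTC in which the group fixes every simple object, as well as certain families in which a nilpotent group acts without fixed points.

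All these categories are \textit{weakly group-theoretical} \cite{ENO2}. That class conjecturally contains every MTC of integer global dimension. It was proposed in \cite{EG} as a next target, with the general case regarded as out of reach, and it is our main subject. (Recent work in other directions treats the Haagerup double \cite{Hu} and modular subcategories of familiar examples \cite{LL}.)

Our first result (Theorem 1) concerns gaugings of an arbitrary MTC $\cC$. A gauging depends on an action of a finite group on $\cC$ and on further cohomological data. We show that only the image of the group in $\Aut^{br}(\cC)$ matters for reconstruction. For $\cC=\Vect$ this recovers the reconstruction theorem of \cite{EG}.

By a theorem of Natale \cite{Na}, a weakly group-theoretical MTC is, up to an Ising factor, a gauging of the pointed MTC of a finite quadratic form $A$. The group acts through a subgroup $\Gamma\le O(A)$. Theorem 1 therefore reduces reconstruction to finding a positive-definite even lattice with discriminant form $A$ whose isometries induce $\Gamma$. Theorem 2 finds such a lattice under a class field condition on $\Gamma$ alone. This covers the twisted doubles and the trivial actions of \cite{GR} ($\Gamma=1$), the Tambara--Yamagami doubles ($|\Gamma|\le2$), every $\Gamma$ of prime-power order, and every $\Gamma$ whose elements have order at most 28.

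One would like to drop the condition and realise every weakly group-theoretical MTC. We do not achieve this. Instead we prove that it cannot be done by extending orbifolds of lattice VOAs. Theorem 3 shows that such a construction exists exactly when the lattice above does, and decides this explicitly when $\Gamma$ is abelian or of odd order. Theorem 4 gives categories for which the lattice does not exist. They are not shown to be counterexamples to reconstruction.

The idea of killing a cocycle by inflation and then recovering it by a local extension comes from \cite{EG}, and was used for pointed categories in \cite{GR}. The arithmetic uses equivariant Witt groups, following Dress \cite{Dr} and Bayer-Fluckiger--Taelman \cite{BT}. Our induction over characters is modelled on Lenstra's computation of Grothendieck groups of group rings \cite{Le}. The parity obstruction is a relative of the signature condition of Gross--McMullen \cite{GM}.

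The background is collected in section 2. The theorems and some examples are in section 3, and all proofs are in section 4.

\section{Gaugings, cores and forms}

\subsection{Condensation and gauging}

All MTCs are unitary, and equivalences are braided; these can always be chosen unitary \cite{Re}. Weakly group-theoretical categories are unitarisable \cite{GHR}. The general facts in this subsection can be found in \cite{DGNO,DMNO}. A braided functor out of an MTC is fully faithful. The centraliser $\cK'$ of a fusion subcategory $\cK$ of an MTC $\cC$ satisfies $\dim\cK\,\dim\cK'=\dim\cC$.

A \textit{condensation} of $\cC$ is the MTC $\cC^0_B$ of local modules of a connected \'etale algebra $B$. It has dimension $\dim\cC/(\dim B)^2$. A condensation of a condensation is a condensation. The largest subobject $B'$ of $B$ lying in a given fusion subcategory is an \'etale subalgebra, and $B$ is an \'etale algebra in $\cC^0_{B'}$ with the same local modules as before.

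Let $G$ be a finite group. A \textit{$G$-gauging} of $\cC$ is the equivariantisation $\cX^G$ of a braided $G$-crossed category $\cX=\bigoplus_g\cX_g$ with $\cX_e=\cC$ and all $\cX_g\neq0$. It is an MTC of dimension $|G|^2\dim\cC$, and it contains $\Rep\,G$ with centraliser $\cC^G$. Conversely, an MTC with a Tannakian subcategory $\cT$ is a gauging of the de-equivariantisation of $\cT'$. We call the image of $G$ in $\Aut^{br}(\cC)$ the \textit{monodromy} of the gauging.

For $H\le G$, condensing the algebra $\Fun(G/H)\in\Rep\,G$ gives the $H$-gauging $(\bigoplus_{h\in H}\cX_h)^H$. For a homomorphism $\phi:\widetilde G\to G$, the pullback $\phi^*\cX$ is the part of the $(G\times\widetilde G)$-crossed category $\cX\boxtimes\Vect_{\widetilde G}$ supported on the graph of $\phi$. Hence
\begin{equation}\label{pull}
(\phi^*\cX)^{\widetilde G}\ \text{ is a condensation of }\ \cX^G\boxtimes\cZ(\Vect_{\widetilde G}).
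\end{equation}

\begin{proposition}[{\cite{ENO1}}]
Fix $\rho:G\to\Aut^{br}(\cC)$, and let $M$ be the group of invertible objects of $\cC$. A crossed extension inducing $\rho$ exists when two successive obstructions, in $H^3(G;M)$ and $H^4(G;\bbC^\times)$, vanish. Two such extensions are equivalent when two successive difference classes, in $H^2(G;M)$ and $H^3(G;\bbC^\times)$, vanish. All these classes are natural under pullback.
\end{proposition}

\subsection{Nets and VOAs}

A VOA is \textit{strongly rational} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. It is \textit{positive} if every other simple module has positive conformal weight. By a \textit{theory} we mean a completely rational net or a strongly rational VOA. Tensor products of theories realise Deligne products.

A \textit{metric group} is a finite abelian group $A$ with a nondegenerate quadratic form $q:A\to\bbQ/\bbZ$. We write $\overline A$ for $(A,-q)$, and $\cC(A)$ for the associated pointed MTC, so that $\Aut^{br}(\cC(A))=O(A)$. The condensations of $\cC(A)$ are the $\cC(I^\perp/I)$ with $I$ \textit{isotropic}, meaning $q|_I=0$. An even lattice $L$ gives the metric group $A_L=L^*/L$, with $q(x)=(x,x)/2$. Isotropic subgroups $I\le A_L$ correspond to even overlattices, which have discriminant form $I^\perp/I$.

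\begin{proposition}
\textbf{(a)} Every condensation of the category of a completely rational net, or of a positive strongly rational VOA, is realised by a local extension of the same kind. Every strongly rational conformal extension of such a VOA arises in this way \cite{LR,BKL,CGGH,HKL,CKM,McR2}.

\textbf{(b)} The fixed points of a finite group $K$ of automorphisms of a theory form a theory. Its category is a $K$-gauging of the original category, for the natural action of $K$ on representations (\cite{Xu,Mu} for nets, \cite{Ri,McR1} for VOAs).

\textbf{(c)} For $L$ even and positive-definite, the lattice net $\cA_L$ and the lattice VOA $\cV_L$ realise $\cC(A_L)$. A finite extension of $O(L)$ acts on both, inducing the natural action on $A_L$. Every automorphism of $\cV_L$ acts on $A_L$ as some isometry of $L$ does. Every finite orbifold of $\cV_L$ is positive \cite{DX,DN,BK}.

\textbf{(d)} For $G\le S_k$, the permutation orbifold of $k$ copies of the Leech lattice theory realises $\cZ(\Vect_G)$ (\cite{EG}, Theorem 2 and section 4.8, combined with \cite{Ri} for VOAs).
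\end{proposition}

Our results for nets do not depend on \cite{Ri}. By a \textit{lattice orbifold} we mean any strongly rational conformal extension of $\cV_L^G$, where $L$ is even and positive-definite and $G\le\Aut(\cV_L)$ is finite.

\subsection{The core}

A maximal Tannakian subcategory of an MTC $\cD$ exhibits $\cD$ as a gauging of an MTC called its \textit{core}.

\begin{proposition}
\textbf{(a)} The core, together with the monodromy of this gauging, is independent up to equivalence of the maximal Tannakian subcategory (\cite{DGNO}, section 5).

\textbf{(b)} The core of a weakly group-theoretical MTC is pointed, or is the product of a pointed MTC and an Ising category \cite{Na}.
\end{proposition}

As observed in \cite{GN}, the central charge separates the two cases of (b): it is an integer in the first and half an odd integer in the second. Let $\cI$ be the reverse of the category of the $c=\frac12$ Virasoro theory. Put $\cD^\flat=\cD$ in the first case and $\cD^\flat=\cD\boxtimes\cI$ in the second. Then $\cD^\flat$ is weakly group-theoretical with integer central charge, so it has a pointed core $\cC(A)$, with monodromy $\Gamma\le O(A)$. We call $(A,\Gamma)$ the \textit{core data} of $\cD$.

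Suppose $\cD$ is given as a $G$-gauging of $\cC(A')$. Its Tannakian subcategories containing $\Rep\,G$ are the $\cC(I)^G$, for $G$-stable isotropic $I\le A'$. The centraliser $\cC(I^\perp)^G$ de-equivariantises to $\cC(I^\perp/I)$. The group attached to $\cC(I)^G$ is an extension of $G$ by the dual of $I$, and an element lying over $g$ sends the module supported on $a+I$ to the one supported on $ga+I$. So for any maximal $G$-stable isotropic $I$, the core data are
\begin{equation}\label{core}
A=I^\perp/I,\qquad \Gamma=\text{the image of $G$ in }O(A).
\end{equation}
In particular $A$ is always \textit{$\Gamma$-anisotropic}: it has no nonzero $\Gamma$-stable isotropic subgroup.

We say that $(A,\Gamma)$ \textit{lifts} if there are a positive-definite even lattice $L$ and an isometry $A_L\cong A$ under which the image of $O(L)$ contains $\Gamma$.

\subsection{Equivariant Witt groups}

A \textit{$G$-form} is a finite $G$-module with a nondegenerate invariant symmetric pairing into $\bbQ/\bbZ$. It is \textit{metabolic} if it has a submodule $M=M^\perp$. Let $W(G)$ be the Witt group of $G$-forms modulo metabolic ones. We recall the standard facts (see \cite{Dr,BT} and Chapter 7 of \cite{Sch}).

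A form with trivial class is metabolic. We have $W(G)=\bigoplus_SW(S)$, summed over the simple finite $G$-modules. If $S$ carries no form then $W(S)=0$. Otherwise $W(S)$ is the Witt group of hermitian forms over the finite field $k=\End_G(S)$ with its adjoint involution. In that case the multiplicity of $S$ as a composition factor, taken mod 2, is a surjection $W(S)\to\bbZ/2$. Its kernel $J(S)$ is trivial unless $k$ has odd characteristic and trivial involution. Then $J(S)$ has order 2 and is generated by $S\otimes_k\langle1,-u\rangle$, with $u$ a nonsquare. In particular $4W(G)=0$.

A \textit{$G$-space} is a $\bbQ G$-module $U$ with a nondegenerate invariant symmetric form. For an integral $G$-stable lattice $L$ spanning $U$, the class $\partial U=[L^*/L]\in W(G)$ does not depend on $L$. Let $W_+(G)$ be the set of classes $\partial U$ with $U$ positive-definite. It is closed under addition, hence is a subgroup, and it is preserved by restriction and induction.

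\section{Results and examples}

\subsection{Reconstruction}

\begin{theorem}
Let $\cD_1,\cD_2$ be gaugings of an MTC $\cC$, and suppose the monodromy of $\cD_1$ is contained in that of $\cD_2$. Then $\cD_1$ is a condensation of $\cD_2\boxtimes\cZ(\Vect_{\widetilde G})$ for some finite group $\widetilde G$.

Consequently, let $K$ be a finite group of automorphisms of a completely rational net $\cA$. Then every gauging of $\Rep(\cA)$ whose monodromy lies in the image of $K$ is realised by a completely rational net. The same holds for a strongly rational VOA $\cV$, if $\cV^K$ is positive.
\end{theorem}

For instance, if a net realises $\cC$, then nets realise all gaugings of $\cC$ with trivial monodromy, and all permutation gaugings of $\cC^{\boxtimes n}$ with arbitrary twists.

A finite group is \textit{2-hyperelementary} if it has the form $C\rtimes P$, with $C$ cyclic of odd order and $P$ a 2-group. Let $\chi$ be an irreducible complex character of such a group $H$. Write $E=\bbQ(\chi)$, let $E^+$ be the maximal real subfield of $E$, and let $w_\chi$ be the order of the Fitting subgroup of $H/\ker\chi$. Call $\chi$ \textit{obstructing} in either of the following cases:
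\begin{itemize}
\item $\chi$ is not real, and every prime of $E^+$ dividing $w_\chi$ splits in $E$;
\item $\chi$ is orthogonal, and the narrow class group of $\cO_E[1/w_\chi]$ has even order.
\end{itemize}
In both cases $E^+$ has a quadratic extension which is unramified at all finite primes and in which all primes dividing $w_\chi$ split.

\begin{theorem}
Let $\cD$ be a weakly group-theoretical MTC with core data $(A,\Gamma)$. Suppose no 2-hyperelementary subgroup of $\Gamma$ has an obstructing character. Then $(A,\Gamma)$ lifts, and $\cD$ is realised both by a completely rational net and by a strongly rational VOA. The hypothesis holds whenever

\textbf{(a)} $\Gamma$ has prime-power order, or

\textbf{(b)} every element of $\Gamma$ has order at most $28$.
\end{theorem}

No condition is placed on $A$, on the kernel of the action, or on the cohomological twists.

\subsection{The categories of lattice orbifolds}

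Call an integer $d>2$ \textit{split} if, for each prime $\ell\mid d$, the residue $-1$ is not a power of $\ell$ modulo the prime-to-$\ell$ part of $d$. Equivalently, all primes dividing $d$ split in $\bbQ(\zeta_d)/\bbQ(\zeta_d)^+$. A split integer has at least two distinct prime factors, and the smallest one is 39.

Let $\lambda$ be a linear character, of order $d$, of an abelian subgroup $H\le\Gamma$. For each prime $\fp\nmid d$ of $\bbZ[\zeta_d]$, let $H$ act on $\bbZ[\zeta_d]/\fp$ through $\lambda$. Let $m_\lambda(A)$ be the number of composition factors of the $H$-module $A$ which have this form with $\fp=\overline\fp$.

\begin{theorem}
Let $\cD$ be a weakly group-theoretical MTC with core data $(A,\Gamma)$.

\textbf{(a)} If $(A,\Gamma)$ lifts, then $\cD$ is realised by a net and by a VOA. When the core of $\cD$ is pointed, $\cD$ is realised by a lattice orbifold if and only if $(A,\Gamma)$ lifts.

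\textbf{(b)} If $(A,\Gamma)$ lifts, then $m_\lambda(A)$ is even for every abelian $H\le\Gamma$ and every character $\lambda$ of $H$ whose order is split and has the same prime factors as $|H|$. The converse holds when all 2-hyperelementary subgroups of $\Gamma$ are abelian, in particular when $\Gamma$ is abelian or has odd order.
\end{theorem}

\begin{corollary}
The following are realised by completely rational nets and by strongly rational VOAs:

\textbf{(a)} every MTC of prime-power dimension, and every MTC of odd dimension $p^a\ell^b$ with $p,\ell$ prime;

\textbf{(b)} the double of every $G$-graded extension of $\Vect_N$, where $N$ is abelian and $G$ has prime-power order or has no element of order greater than $28$.
\end{corollary}

\begin{theorem}
\textbf{(a)} There is a solvable MTC of dimension $(39\cdot233)^2$ which no lattice orbifold realises. There is also a nilpotent fusion category of dimension $39\cdot233^2$ whose double no lattice orbifold realises.

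\textbf{(b)} There is a weakly group-theoretical MTC, with pointed core and with $\Gamma$ dihedral of order $58$, which no lattice orbifold realises. So the bound $28$ in Theorem 2 is sharp for lifting.
\end{theorem}

Theorem 4 does not exclude nested orbifolds in which a later step uses automorphisms not inherited from the lattice VOA.

\subsection{Examples}

The doubles of the Tambara--Yamagami categories are the case $|G|=2$ of Corollary 1(b). That corollary also applies to nonsolvable groups such as $A_5$ and $M_{24}$, acting on $\cZ(\Vect_N)$ in any way.

Let $p$ be an odd prime, and give $A=\bbF_{p^2}$ the anisotropic form $q(x)=x^{p+1}/p$. For $m\mid p+1$, let $\Gamma\cong\bbZ/m$ act by multiplication by $m$-th roots of unity. The obstruction groups $H^3(\Gamma;A)$ and $H^4(\Gamma;\bbC^\times)$ vanish, so there is a $\Gamma$-gauging $\cD_{p,m}$ of $\cC(A)$. It is solvable, of dimension $(mp)^2$, with core data $(A,\Gamma)$. A subgroup of $\Gamma$ of order $d>2$ acts irreducibly on $A$ through a faithful character $\lambda$, and $m_\lambda(A)=1$. By Theorem 3,
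\begin{equation}\label{ex}
\cD_{p,m}\text{ is realised by a lattice orbifold}\iff\text{no divisor of $m$ is split}.
\end{equation}
Thus $\cD_{p,m}$ is realised for every $m\le38$, while no lattice orbifold realises $\cD_{233,39}$.

In particular, $O(L)\to O(A_L)$ is not surjective for any positive-definite even lattice $L$ whose discriminant form is the anisotropic plane over $\bbF_{233}$. For indefinite lattices of large enough rank this map is always surjective \cite{Ni}.

\section{Proofs}

\subsection{Proof of Theorem 1}

A \textit{cover} of $G$ is a surjection onto $G$ from a finite group.

\begin{claim}
Let $M$ be a torsion $G$-module and $n\ge2$. Every class in $H^n(G;M)$ is killed by inflation to some cover.
\end{claim}

\begin{proof}
Choose a surjection $F\to G$ from a finitely generated free profinite group. Since $F$ has cohomological dimension 1, we have $0=H^n(F;M)=\varinjlim H^n(F/U;M)$. The limit is over the open normal subgroups $U$ contained in the kernel.
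\end{proof}

This applies to $\bbC^\times$ as well, since $H^n(G;\bbC^\times)=H^n(G;\bbQ/\bbZ)$. Applying it twice to the classes of Proposition 1 gives two consequences. First, two crossed extensions inducing the same $\rho$ become equivalent over some cover. Second, every finite subgroup of $\Aut^{br}(\cC)$ is the monodromy of some gauging.

\begin{claim}
If $\pi:\widetilde G\to G$ is a cover, then $\cX^G$ is a condensation of $(\pi^*\cX)^{\widetilde G}$.
\end{claim}

\begin{proof}
Let $N=\ker\pi$, and write $\delta_h$ for the simple objects of $\Vect_{\widetilde G}$. The group algebra $B=\bigoplus_{n\in N}\mathbf 1\boxtimes\delta_n$, with $\widetilde G$ acting by conjugation, is a connected separable algebra in $(\pi^*\cX)^{\widetilde G}$. It is commutative, because the braiding sends $\delta_n\otimes\delta_m$ to $\delta_{nmn^{-1}}\otimes\delta_n$.

For $Y=\bigoplus_gY_g$ in $\cX^G$, put
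$$\Phi(Y)=\bigoplus_{h\in\widetilde G}Y_{\pi(h)}\boxtimes\delta_h.$$
Here $\widetilde G$ acts on the first factor through $\pi$ and on the second by conjugation, and $B$ acts by multiplication on the second factor. The module $\Phi(Y)$ is local, since $N$ acts trivially on the first factor. Multiplication $\delta_h\otimes\delta_k\to\delta_{hk}$ identifies $\Phi(Y)\otimes_B\Phi(Y')$ with $\Phi(Y\otimes Y')$. It respects the braidings, since $(hkh^{-1})h=hk$. So $\Phi$ is a braided functor from $\cX^G$ to the local $B$-modules. Both categories have dimension $|G|^2\dim\cC$, so $\Phi$ is an equivalence.
\end{proof}

Now write $\cD_i=\cX_i^{G_i}$. By the hypothesis on monodromy, the fibre product of $G_1$ and $G_2$ over $\Aut^{br}(\cC)$ is a cover of $G_1$. The pullbacks of $\cX_1$ and $\cX_2$ to it induce the same homomorphism to $\Aut^{br}(\cC)$. After passing to a further cover, we have a cover $\pi:\widetilde G\to G_1$ and a homomorphism $\phi:\widetilde G\to G_2$ with $\pi^*\cX_1\cong\phi^*\cX_2$. The first assertion of Theorem 1 now follows from \eqref{pull} and Claim 2.

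For the second, take $\cD_2$ to be the category of $\cA^K$ or $\cV^K$, and apply Proposition 2(a),(b),(d). The resulting theory is a local extension of the tensor product of this orbifold with a permutation orbifold of Leech lattice theories.

\subsection{Proof of Theorem 3(a)}

Suppose $(A,\Gamma)$ lifts to $L$. Let $K$ be the finite extension of $O(L)$ in Proposition 2(c). Then Theorem 1 realises $\cD^\flat$ by a net and by a positive VOA. The VOA extends an orbifold of $\cV_{L\oplus\Lambda^k}$, where $\Lambda$ is the Leech lattice, so it is a lattice orbifold. If $\cD^\flat=\cD\boxtimes\cI$, tensor with the $c=\frac12$ Virasoro theory and condense the diagonal Lagrangian algebra of $\cI\boxtimes\cI^{rev}$. This realises $\cD$. (The same cancellation is used in \cite{GR,LL}.)

The converse rests on the following description of condensations.

\begin{claim}
Let $\cD$ be a condensation of a $G$-gauging $\cX^G$ of $\cC(A)$. Then there are a subgroup $H\le G$ and an $H$-stable isotropic $I\le A$ such that $\cD$ is a gauging of $\cC(I^\perp/I)$ whose monodromy is the image of $H$.
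\end{claim}

\begin{proof}
Let $B$ be the \'etale algebra. Its largest subobject in $\Rep\,G$ is $\Fun(G/H)$ for some $H$. Condensing this first, we may assume that $G=H$ and that $B$ meets $\cT=\Rep\,H$ only in the unit.

Next let $B'$ be the largest subobject of $B$ in $\cT'=\cC(A)^H$. By the first reduction, $B'$ stays connected when we forget its equivariant structure. So it is the algebra of an $H$-stable isotropic subgroup $I$. The condensation by $B'$ contains $\cT$ with centraliser $\cC(I^\perp/I)^H$, so it is an $H$-gauging of $\cC(I^\perp/I)$. We may therefore assume that $B$ meets $\cT'$ only in the unit, and prove the claim with $I=0$.

View $B=\bigoplus_hB_h$ as a separable algebra in $\cX$, so that $B_e=\mathbf 1$. For a simple $Y\subseteq B_h$ we have
$$\End_B(Y\otimes B)=\Hom(Y^*\otimes Y,B_e)=\bbC.$$
So multiplication $Y\otimes B\to B$ is a nonzero map of simple $B$-modules, and hence an isomorphism. It follows that each nonzero $B_h$ is invertible, and that $N=\{h:B_h\ne0\}$ is a normal subgroup. The $B_h$ span an $H$-stable fusion subcategory $\cN$ of dimension $|N|$.

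Let $\cK$ be the centraliser of $\cN^H$ in $\cX^H$. It lies in $\cT'$, centralises $B$, contains $\Rep(H/N)$, and has dimension $|H/N|\,|A|$. For $Y,Y'\in\cT'$ we have $\Hom(Y,Y'\otimes B)=\Hom(Y,Y')$. So $Y\mapsto Y\otimes B$ is a braided embedding of $\cK$ in $\cD$. Since $\dim\cD=|H/N|^2|A|$, the image is the whole centraliser of $\Rep(H/N)$.

Thus $\cD$ is an $H/N$-gauging of the de-equivariantisation $\cK_{H/N}$, an MTC of dimension $|A|$. Extension of scalars along $\Fun(H/N)\subseteq\Fun(H)$ is an $H$-equivariant braided functor $\cK_{H/N}\to\cC(A)$. It is an equivalence, by comparing dimensions.
\end{proof}

Suppose an extension of $\cV_L^G$ realises $\cD$. By Proposition 2, $\cD$ is a condensation of a $G$-gauging of $\cC(A_L)$. By Claim 3 and \eqref{core}, its core data are $I^\perp/I$ and the image of $H$, for some $H\le G$ and some $H$-stable isotropic $I\le A_L$. Each element of $H$ acts on $A_L$ as an isometry of $L$ does. That isometry preserves $I$, and so preserves the corresponding overlattice. Hence the core data lift to this overlattice.

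\subsection{Two reductions}

The first reduction replaces quadratic forms by bilinear Witt classes.

\begin{claim}
Let $A$ be a $\Gamma$-anisotropic metric group whose bilinear form has class in $W_+(\Gamma)$. Then $(A,\Gamma)$ lifts.
\end{claim}

\begin{proof}
Choose a positive-definite integral $\Gamma$-lattice representing the class. Replacing it by twice itself, we get an even one, $L$. The metric group $A\oplus\overline{A_L}$ then has a submodule $M=M^\perp$. On $M$ the quadratic form is a homomorphism to $\frac12\bbZ/\bbZ$. Let $M_0$ be its kernel.

If $M_0\ne M$, then $M_0^\perp/M_0=\{0,f,s,s+f\}$, where $f$ generates $M/M_0$. The element $f$ is $\Gamma$-fixed with $q(f)=\frac12$, and $q(s)=q(s+f)=n/8$ for some $1\le n\le8$. This is the discriminant form of $D_n=\{x\in\bbZ^n:\sum x_i\text{ even}\}$. The only nontrivial isometry fixing $f$ exchanges $s$ and $s+f$, and it is induced by changing the sign of one coordinate. So $\Gamma$ acts compatibly on $D_n$, and we replace $L$ by $L\oplus D_n$.

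In either case $A\oplus\overline{A_L}$ now has a $\Gamma$-stable isotropic subgroup $M_1=M_1^\perp$. Anisotropy gives $M_1\cap A=0$. Put $I=M_1\cap A_L$. Then $M_1$ projects onto $A$ and onto $I^\perp$, and it defines an equivariant isometry $I^\perp/I\cong A$. The overlattice of $L$ given by $I$ is the required lift.
\end{proof}

The second reduction is an instance of Dress induction \cite{Dr}.

\begin{claim}
A class $x\in W(G)$ lies in $W_+(G)$ if its restriction to every 2-hyperelementary subgroup $H$ lies in $W_+(H)$.
\end{claim}

\begin{proof}
The Burnside ring acts on $W(G)$ by tensoring with permutation lattices. This action preserves $W_+(G)$, and $[G/H]\,x=\Ind_H^G(x|_H)$. By Solomon's theorem (\cite{Is}, Chapter 8), there is an integer combination $\beta$ of the $[G/H]$, with $H$ 2-hyperelementary, whose permutation character is an odd constant $n$. By hypothesis $\beta x\in W_+(G)$.

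Put $\nu=n-\beta$. This is a difference of two $G$-sets with equal characters. Their permutation modules have the same composition factors in every characteristic, so $\nu W(G)\subseteq J:=\bigoplus_SJ(S)$.

We check that $\nu J=0$. Take a generator $S\otimes_k\langle1,-u\rangle$. The form on $S$ is the trace of a symmetric $k$-bilinear form. Work in the Witt group of $kG$-modules with symmetric $k$-bilinear forms, which has the same description as in section 2.4. There $\nu[S]$ has even multiplicities. It is therefore killed by $\langle1,-u\rangle$, because the product of two forms of even rank over a finite field is hyperbolic. Taking traces gives $\nu J=0$.

So $\nu^2$ acts as zero. Since $4W(G)=0$, we get $x=n^2x=(n+\nu)\beta x\in W_+(G)$.
\end{proof}

\subsection{Proof of Theorem 2}

Let $H$ be 2-hyperelementary and $\chi$ an irreducible character, and write $H/\ker\chi=C\rtimes P$. Call a prime \textit{good} if it does not divide $w_\chi$, and \textit{bad} otherwise.

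At a good prime $p$, the character $\chi$ of $C\rtimes P$ has defect zero. For odd $p$ this holds because $p$ does not divide the order of the group. If 2 is good, then $P$ acts faithfully on $C$, and $\chi$ is induced from a faithful linear character of $C$. In that case $\chi$ is afforded over $E$ by the space $\bbQ(\zeta_{|C|})$, so it is not symplectic.

Let $X$ be the simple $\bbQ H$-module containing $\chi$, and fix a positive-definite invariant form $b$ on $X$. By defect zero, $E$ is unramified at each good $p$, and $\bbZ_pH$ acts on $X\otimes\bbQ_p$ as $\prod_{\fp|p}M_{\chi(1)}(\cO_\fp)$. So each good prime $\fp$ of $E$ gives one simple module $S_{\chi,\fp}$. Put
$$W_\chi=\bigoplus_{\fp\text{ good}}W(S_{\chi,\fp}).$$

Every simple module $S$, of characteristic $p$ say, is some $S_{\chi,\fp}$ with $\ker\chi=\ker S$. Indeed, $H/\ker S$ has no nontrivial normal $p$-subgroup. So for odd $p$ it is a $p'$-group. For $p=2$, its 2-part acts faithfully on its cyclic part, and $S$ lies in the block of a character induced from a faithful linear character of the cyclic part. Hence $W(H)=\sum_\chi W_\chi$.

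Let $U$ be an $H$-space whose underlying module is a power of $X$. The part of $\partial U$ at good primes lies in $W_\chi$. At a bad prime $p$, the group $H/\ker\chi$ has a nontrivial normal $p$-subgroup, which acts trivially on all simple modules of characteristic $p$. Therefore
\begin{equation}\label{bad}
\text{the part of $\partial U$ at bad primes lies in }\sum_{\ker\chi'\supsetneq\ker\chi}W_{\chi'}.
\end{equation}

The good part is computed by Morita theory. If $\fp\ne\overline\fp$, then $S_{\chi,\fp}$ is not self-dual. If $\fp=\overline\fp$, then the involution $g\mapsto g^{-1}$ of $M_{\chi(1)}(\cO_\fp)$ is adjoint to a unimodular form. Thus $U\otimes_EE_\fp$ corresponds to a form over $E_\fp$, compatibly with lattices and their duals. This form is hermitian, symmetric or alternating, according as $\chi$ is non-real, orthogonal or symplectic. In the symplectic case $p$ is odd and $W(S_{\chi,\fp})=0$. In the other two cases, the $S_{\chi,\fp}$-component of $\partial U$ is the second residue of this local form. Its parity is that of the valuation of the determinant.

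We use the following special case of Theorem 1.2 and Proposition 2.6 of \cite{Ko}. Let $\mathbf G$ be the unitary group of a central simple $E$-algebra with an $E/E^+$-involution, or the special orthogonal group of a central simple $E^+$-algebra of degree at least 3 with an orthogonal involution. Consider the finite places $v$ of $E^+$, restricting in the unitary case to those which do not split in $E$. At each of them, $H^1(E^+_v,\mathbf G)$ has two elements. For any set $\Sigma$ of an even number of these places, some class in $H^1(E^+,\mathbf G)$ is nontrivial on $\Sigma$ and trivial at all other places, including the real ones.

\begin{claim}
Let $R_\chi\le W_\chi$ be the group of good parts of the $\partial U$, for positive-definite forms $U$ on powers of $X$.

\textbf{(a)} If $\chi$ is not real, then $R_\chi$ contains every element of $W_\chi$ supported at an even number of primes.

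\textbf{(b)} If $\chi$ is not obstructing, then $R_\chi=W_\chi$.
\end{claim}

\begin{proof}
Suppose first that $\chi$ is not real. Then $W_\chi$ has one summand $\bbZ/2$ for each good inert prime. Let $\mathbf G$ be the group of $H$-isometries of $(X,b)$. Twisting $b$ by a class as above gives a positive-definite form $b'$, locally isometric to $b$ outside $\Sigma$. At a good place in $\Sigma$, the two hermitian forms have determinants of opposite parity. So the good part of $\partial(X,b')-\partial(X,b)$ is supported exactly at the good places in $\Sigma$. This proves (a). If $\chi$ is not obstructing, some bad place does not split. Taking $\Sigma$ to consist of that place and one good inert place proves (b) for non-real $\chi$.

If $\chi$ is symplectic, then $W_\chi=0$. If $\chi$ is trivial, the forms $\langle ap\rangle$ with $0<a<p$ have residues generating $W(\bbF_p)$, and their other residues are at smaller primes. So (b) follows by induction on $p$.

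It remains to treat a nontrivial orthogonal $\chi$, for which $E=E^+$ and a bad place exists. Let $\fp$ be good and odd. Let $\mathbf G$ be the special group of $H$-isometries of $(X,b)^{\oplus3}$, and let $\Sigma$ consist of $\fp$ and a bad place. At $\fp$, the twisted form has the same rank and determinant as the original, but the other Hasse invariant. Their difference in the Witt group of $E_\fp$ is the anisotropic form of rank 4, whose residue generates $J(S_{\chi,\fp})$. So $R_\chi$ contains every $J(S_{\chi,\fp})$.

Now let $\fp$ be any good prime. The narrow class number of $\cO_E[1/w_\chi]$ is odd. So some totally positive $a\in E$ has odd valuation at $\fp$ and at no other good prime. It suffices to find two positive-definite forms on $X$ whose local determinants have ratio $a$ up to squares.

The division algebra $\Delta=\End_H(X)$ has an involution of the first kind, so it is $E$ or a quaternion algebra. If $\Delta=E$, take $b$ and $ab$. Otherwise, at each real place $\Delta$ becomes the algebra of real $2\times2$ matrices, with transposition as involution. Consider the equation
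$$\Nrd(h_1)=a\,\Nrd(h_2)$$
in self-adjoint elements $h_1,h_2\in\Delta$. It is a nondegenerate quadric in six variables, indefinite at every real place. By Hasse--Minkowski it has a nonzero $E$-point, so it satisfies weak approximation. At each real place it has the point $(\sqrt a,1)$. Hence it has an $E$-point with $h_1$ and $h_2$ positive-definite at all real places. The forms $b(h_1x,y)$ and $b(h_2x,y)$ are as required.
\end{proof}

Suppose $H$ has no obstructing character. Claim 6(b) and \eqref{bad} give $W_\chi\subseteq W_+(H)$, by induction on $|H/\ker\chi|$. So $W(H)=W_+(H)$. Under the hypothesis of Theorem 2, Claims 5 and 4 now show that $(A,\Gamma)$ lifts, and Theorem 3(a) realises $\cD$.

We finish by verifying the hypothesis in cases (a) and (b). If $\Gamma$ is an $\ell$-group with $\ell$ odd, then $H$ is cyclic. For nontrivial $\chi$, the extension $E/E^+$ is ramified at $\ell$, so $\chi$ is not obstructing.

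In the remaining cases, suppose $\chi$ is obstructing, and let $F/E^+$ be the associated quadratic extension. Since $H$ is supersolvable, $\chi$ is induced from a linear character of a subgroup of $H/\ker\chi$. Let $n$ be the order of this character. We can choose it so that every prime factor of $n$ is bad: if 2 is good, induce from $C$. Then $E\subseteq\bbQ(\zeta_n)$, and $n$ divides the order of an element of $\Gamma$. So $n$ is a power of 2, or $n\le28$. Also $n>2$, since every quadratic extension of $\bbQ$ ramifies at some finite prime.

For these $n$ the class number of $\bbQ(\zeta_n)$ is odd \cite{Wa}. As $F(\zeta_n)/\bbQ(\zeta_n)$ is unramified, we get $F\subseteq\bbQ(\zeta_n)$. Every prime $\ell\mid n$ therefore has more than one prime above it in $\bbQ(\zeta_n)$. This is false if $n$ is a prime power or twice a prime power. For the remaining values $n=12,15,20,21,24,28$, it is false for $\ell=2,3,2,3,2,7$ respectively. This contradiction completes the proof.

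\subsection{Proof of Theorem 3(b) and Corollary 1}

The isometries lifting $\Gamma$ may generate a group larger than $\Gamma$. The next claim deals with this.

\begin{claim}
If $(A,\Gamma)$ lifts and $H\le\Gamma$, then there is a positive-definite $H$-space $U$ such that $\partial U$ and $[A]$ agree at all primes not dividing $|H|$.
\end{claim}

\begin{proof}
Let $L$ be the lift, and let $H_1$ be a minimal subgroup of $O(L)$ mapping onto $H$. The kernel $N$ of $H_1\to H$ lies in the Frattini subgroup of $H_1$. So $|H_1|$ and $|H|$ have the same prime factors. Take $U=(L\otimes\bbQ)^N$. For $p\nmid|H|$, the lattice $L^N\otimes\bbZ_p$ is an orthogonal summand of $L\otimes\bbZ_p$. Its discriminant form is the group of $N$-fixed points in the $p$-part of $A$, which is the whole $p$-part.
\end{proof}

Let $H$ be abelian, and let $\lambda$ have split order $d$ with the same prime factors as $|H|$. Reduced mod 2, $m_\lambda$ is a homomorphism on $W(H)$ which involves only primes not dividing $|H|$. We show that
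\begin{equation}\label{van}
m_\lambda\equiv0\pmod2\quad\text{on }W_+(H).
\end{equation}

Let $U$ be positive-definite. At primes not dividing $|H|$, an $H$-lattice splits into its isotypic parts, and only the rational isotypic part containing $\lambda$ contributes to $m_\lambda$. This part is the trace of a hermitian form over $E=\bbQ(\zeta_d)$, whose determinant $\delta\in E^+$ is totally positive. So $m_\lambda(\partial U)$ is congruent to the number of inert primes at which $\delta$ has odd valuation. These are exactly the places where $\delta$ is not a local norm from $E$: it is a norm at the real places by positivity, and at the primes dividing $d$ because they split. By Hilbert reciprocity their number is even. This proves \eqref{van}, and with Claim 7 it gives the first statement of Theorem 3(b).

For the converse, Claims 4 and 5 reduce us to the following statement. Let $H$ be an abelian 2-hyperelementary group, and let $x\in W(H)$ satisfy the parity conditions for all subgroups of $H$. Then $x\in W_+(H)$.

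Here $W(H)$ is the direct sum of the $W_\lambda$, over Galois classes of characters. Choose $\lambda$ of largest order $d$ such that the component $x_\lambda$ is nonzero. We claim that $x_\lambda\in R_\lambda$.

If $d$ is not split, then $\lambda$ is not obstructing and Claim 6(b) applies. If $d$ is split, write $H=H'\times H''$, where $H'$ is the Hall subgroup for the primes dividing $d$. A component $x_\mu$ can contribute to $m_{\lambda|H'}(x)$ only if $\mu|_{H'}$ is Galois conjugate to $\lambda|_{H'}$. The order of $\mu$ is then $d$ times the order of $\mu|_{H''}$. By the maximality of $d$, only $x_\lambda$ contributes. The parity condition for $H'$ thus says that $x_\lambda$ is supported at an even number of primes, and Claim 6(a) applies.

So we can remove $x_\lambda$ by subtracting an element of $W_+(H)$. By \eqref{bad}, the only other components which change belong to characters of smaller order. By \eqref{van}, the parity conditions persist. Repeating this step reduces $x$ to zero, and proves Theorem 3(b).

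We turn to Corollary 1. Fusion categories of dimension $p^a\ell^b$ are solvable \cite{ENO2}, hence weakly group-theoretical. Both $|A|$ and $|\Gamma|$ divide $\dim\cD^\flat$, and $\cD^\flat=\cD$ when the dimension is odd. If $\dim\cD$ is a prime power, then so is $\dim\cD^\flat$, and Theorem 2(a) applies. If $\dim\cD=p^a\ell^b$ is odd, then every split $d$ dividing $|\Gamma|$ is divisible by $p\ell$. No prime factor of $|A|$ is then coprime to $d$, so $m_\lambda(A)=0$ and Theorem 3 applies.

In Corollary 1(b), the double is a $G$-gauging of the pointed category $\cZ(\Vect_N)$ \cite{GNN}. By \eqref{core}, $\Gamma$ is a quotient of $G$, and Theorem 2 applies.

\subsection{Proof of Theorem 4}

The integer 39 is split: the powers of 3 modulo 13 are $1,3,9$, and $13\equiv1\pmod3$. Also 233 is prime and $39\mid234$. So by \eqref{ex}, no lattice orbifold realises $\cD_{233,39}$.

Write $\cD_{233,39}=\cX^\Gamma$. The fusion category $\cX$ is nilpotent, of dimension $39\cdot233^2$. Its double is $\cD_{233,39}\boxtimes\cC(\overline A)$ by \cite{DMNO}. This double has core data $(A\oplus\overline A,\Gamma)$, with $\Gamma$ acting trivially on $\overline A$. Again $m_\lambda=1$ for the relevant faithful $\lambda$, so Theorem 3 gives the rest of (a).

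For (b), let $\zeta=\zeta_{29}$ and $E=\bbQ(\zeta+\zeta^{-1})$. The field $\bbQ(\zeta)$ has class number 8 \cite{Wa}, so its Hilbert class field is Galois of degree 16 over $E$. Only one finite prime of $E$ ramifies there, with inertia groups of order 2. Choose a subgroup of index 2 containing one of them. It is normal, so its fixed field $F$ is a quadratic extension of $E$ unramified at every finite prime.

Since 2 is a primitive root modulo 29, the primes of $E$ dividing 58 are $(2)$ and $(2-\zeta-\zeta^{-1})$. They have totally positive generators, so they split in $F$.

By Chebotarev's theorem, some prime $\fp$ of $E$ is inert in $F$. Let $k$ be its residue field, of characteristic $p\nmid58$. Put
$$A=\bbZ[\zeta]/\fp\bbZ[\zeta],\qquad q(x)=\Tr_{k/\bbF_p}(x\overline x)/p.$$
Multiplication by $\zeta$ and complex conjugation generate a dihedral group $\Gamma\le O(A)$ of order 58. The module $A$ is simple: it is $S_{\chi,\fp}$ for a 2-dimensional orthogonal character $\chi$ with field $E$. Hence $A$ is $\Gamma$-anisotropic. By section 4.1 and \eqref{core}, some gauging $\cD$ of $\cC(A)$ has core data $(A,\Gamma)$. It is weakly group-theoretical, being a gauging of a pointed category.

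Suppose $(A,\Gamma)$ lifts, and take $U$ as in Claim 7, with $H=\Gamma$. The rational isotypic part of $U$ containing $\chi$ is $\bbQ(\zeta)\otimes_EY$, where $Y$ is a totally positive-definite quadratic space over $E$, and $\bbQ(\zeta)$ carries its trace form. The lattice $\bbZ[\zeta]$ is self-dual away from 29. So at each prime $\fp'\nmid58$, the valuation of $\det Y$ has the parity of the multiplicity of $S_{\chi,\fp'}$ in $A$.

Thus the totally positive element $\det Y$ generates the product of $\fp$, a square, and primes dividing 58. By Artin reciprocity $\fp$ splits in $F$, which is a contradiction. So $(A,\Gamma)$ does not lift, and by Theorem 3(a) no lattice orbifold realises $\cD$. \hfill$\square$

\begin{thebibliography}{99}\footnotesize
\addcontentsline{toc}{section}{References}
\bibitem{BK} Bakalov, B., Kac, V. G.: \textsl{Twisted modules over lattice vertex algebras.} In: Lie Theory and Its Applications in Physics V, World Scientific, 2004, 3--26.
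\bibitem{BT} Bayer-Fluckiger, E., Taelman, L.: \textsl{Automorphisms of even unimodular lattices and equivariant Witt groups.} J. Eur. Math. Soc. 22 (2020), 3467--3490.
\bibitem{Bis} Bischoff, M.: \textsl{Conformal net realizability of Tambara--Yamagami categories and generalized metaplectic modular categories.} arXiv:1803.04949.
\bibitem{BKL} Bischoff, M., Kawahigashi, Y., Longo, R.: \textsl{Characterization of 2D rational local conformal nets and its boundary conditions: the maximal case.} Doc. Math. 20 (2015), 1137--1184.
\bibitem{CGGH} Carpi, S., Gaudio, T., Giorgetti, L., Hillier, R.: \textsl{Haploid algebras in $C^*$-tensor categories and the Schellekens list.} Commun. Math. Phys. 402 (2023), 169--212.
\bibitem{CKM} Creutzig, T., Kanade, S., McRae, R.: \textsl{Tensor categories for vertex operator superalgebra extensions.} arXiv:1705.05017.
\bibitem{DMNO} Davydov, A., M\"uger, M., Nikshych, D., Ostrik, V.: \textsl{The Witt group of non-degenerate braided fusion categories.} J. Reine Angew. Math. 677 (2013), 135--177.
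\bibitem{DN} Dong, C., Nagatomo, K.: \textsl{Automorphism groups and twisted modules for lattice vertex operator algebras.} Contemp. Math. 248 (1999), 117--133.
\bibitem{DX} Dong, C., Xu, F.: \textsl{Conformal nets associated with lattices and their orbifolds.} Adv. Math. 206 (2006), 279--306.
\bibitem{Dr} Dress, A.: \textsl{Induction and structure theorems for orthogonal representations of finite groups.} Ann. Math. 102 (1975), 291--325.
\bibitem{DGNO} Drinfeld, V., Gelaki, S., Nikshych, D., Ostrik, V.: \textsl{On braided fusion categories I.} Selecta Math. 16 (2010), 1--119.
\bibitem{ENO1} Etingof, P., Nikshych, D., Ostrik, V.: \textsl{Fusion categories and homotopy theory.} Quantum Topol. 1 (2010), 209--273.
\bibitem{ENO2} Etingof, P., Nikshych, D., Ostrik, V.: \textsl{Weakly group-theoretical and solvable fusion categories.} Adv. Math. 226 (2011), 176--205.
\bibitem{EG} Evans, D. E., Gannon, T.: \textsl{Reconstruction and local extensions for twisted group doubles, and permutation orbifolds.} arXiv:1804.11145.
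\bibitem{EG2} Evans, D. E., Gannon, T.: \textsl{Tambara--Yamagami, loop groups, bundles and KK-theory.} Adv. Math. 421 (2023), 109002.
\bibitem{GHR} Galindo, C., Hong, S.-M., Rowell, E.: \textsl{Generalized and quasi-localizations of braid group representations.} Int. Math. Res. Not. (2013), 693--731.
\bibitem{GR} Gannon, T., Riesen, A.: \textsl{Orbifolds of pointed vertex operator algebras I.} arXiv:2410.00809.
\bibitem{GNN} Gelaki, S., Naidu, D., Nikshych, D.: \textsl{Centers of graded fusion categories.} Algebra Number Theory 3 (2009), 959--990.
\bibitem{GN} Green, J., Nikshych, D.: \textsl{On the braid group representations coming from weakly group-theoretical fusion categories.} arXiv:1911.02633.
\bibitem{GM} Gross, B., McMullen, C.: \textsl{Automorphisms of even unimodular lattices and unramified Salem numbers.} J. Algebra 257 (2002), 265--290.
\bibitem{Hu} Huang, T.-C.: \textsl{Haagerup conformal field theory at central charge eight.} arXiv:2610.14441.
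\bibitem{HKL} Huang, Y.-Z., Kirillov, A. Jr, Lepowsky, J.: \textsl{Braided tensor categories and extensions of vertex operator algebras.} Commun. Math. Phys. 337 (2015), 1143--1159.
\bibitem{Is} Isaacs, I. M.: \textsl{Character Theory of Finite Groups.} Academic Press, 1976.
\bibitem{Ko} Kottwitz, R.: \textsl{Stable trace formula: elliptic singular terms.} Math. Ann. 275 (1986), 365--399.
\bibitem{Le} Lenstra, H. W.: \textsl{Grothendieck groups of abelian group rings.} J. Pure Appl. Algebra 20 (1981), 173--193.
\bibitem{LL} Li, B., Liu, J.: \textsl{VOA realization of modular subcategories and a ribbon obstruction.} arXiv:2612.17002.
\bibitem{LR} Longo, R., Rehren, K.-H.: \textsl{Nets of subfactors.} Rev. Math. Phys. 7 (1995), 567--597.
\bibitem{McR1} McRae, R.: \textsl{Twisted modules and $G$-equivariantization in logarithmic conformal field theory.} Commun. Math. Phys. 383 (2021), 1939--2019.
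\bibitem{McR2} McRae, R.: \textsl{On semisimplicity of module categories for finite non-zero index vertex operator subalgebras.} Lett. Math. Phys. 112 (2022), 25.
\bibitem{Mu} M\"uger, M.: \textsl{Conformal orbifold theories and braided crossed $G$-categories.} Commun. Math. Phys. 260 (2005), 727--762.
\bibitem{Na} Natale, S.: \textsl{The core of a weakly group-theoretical braided fusion category.} arXiv:1704.03523.
\bibitem{Ni} Nikulin, V. V.: \textsl{Integral symmetric bilinear forms and some of their applications.} Math. USSR Izv. 14 (1980), 103--167.
\bibitem{Re} Reutter, D.: \textsl{Uniqueness of unitary structure for unitarizable fusion categories.} Commun. Math. Phys. 397 (2023), 37--52.
\bibitem{Ri} Riesen, A.: \textsl{Associated varieties of finite-group orbifolds.} arXiv:2611.03611.
\bibitem{Sch} Scharlau, W.: \textsl{Quadratic and Hermitian Forms.} Springer, 1985.
\bibitem{Wa} Washington, L. C.: \textsl{Introduction to Cyclotomic Fields.} Second edition, Springer, 1997.
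\bibitem{Xu} Xu, F.: \textsl{Algebraic orbifold conformal field theories.} Proc. Natl. Acad. Sci. USA 97 (2000), 14069--14073.
\end{thebibliography}
\end{document}
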